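\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Cs}{\mathrm{C}^{*}}
\newcommand{\Aw}{A_{\omega}}
\newcommand{\Tw}{T_{\omega}(A)}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\her}{\mathrm{her}}

\swapnumbers
\newtheoremstyle{statement}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{:}{.5em}{}
\newtheoremstyle{running}{\medskipamount}{\medskipamount}{}{}{\scshape}{:}{.5em}{}
\theoremstyle{statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{running}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Winter's $\Zh$-stability theorem]
{A short proof of $\Zh$-stability for pure $\Cs$-algebras\\
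with locally finite nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Winter proved that a separable, simple, unital $\Cs$-algebra with locally
finite nuclear dimension absorbs the Jiang--Su algebra $\Zh$ as soon as it is
(tracially) $(m,\bar m)$-pure. We give a short proof of this theorem in its
full generality, including the traceless case.

The central divisibility argument, which is the longest part of the original
proof, is replaced by two elementary ways of adding order zero maps. Maps which
need not commute are shrunk to widely separated ranks and then made orthogonal;
maps which commute are added without loss. The comparison step is a version of
an argument of Matui and Sato, and is proved in full.

We also recover $\Zh$-stability of separable, simple, nonelementary, unital
$\Cs$-algebras with finite nuclear dimension.
\end{abstract}

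\maketitle

\section{Introduction}

\noindent
Regularity of a simple nuclear $\Cs$-algebra can be expressed topologically, as
finiteness of the nuclear dimension; tensorially, as absorption of the
Jiang--Su algebra $\Zh$; or in terms of order, as comparison in the Cuntz
semigroup. The Toms--Winter conjecture, recently settled in
\cite{EHSSTW,OpenAI,Thiel}, asserts that these conditions are equivalent for
separable nonelementary algebras. To prove $\Zh$-stability, one has to turn
information about positive elements into information about central sequences.

Winter achieved this in \cite{Win12} for algebras with locally finite nuclear
dimension. His main theorem says that such an algebra, if separable, simple and
unital, is $\Zh$-stable whenever it is tracially $(m,\bar m)$-pure or
$(m,\bar m)$-pure for some $m$ and $\bar m$ (\cite[Theorem~6.1 and
Corollary~6.2]{Win12}; we use the numbering of the arXiv version). The purpose
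of this note is to give a short proof of both statements, see
Theorem~\ref{main} and Corollary~\ref{cor-pure}.

The original proof has two parts. Divisibility is used to produce approximately
central order zero maps from $M_k$ which are large in every trace; this takes
ten propositions and a lemma \cite[Section~4]{Win12}. Comparison is then used
to absorb the remainder, by adapting the estimates of \cite[Section~4]{Win10}.
The second part was greatly simplified by Matui and Sato \cite{MS}, see also
\cite{KR}. The first is still invoked in Winter's form, for instance in
\cite[Theorem~5.5]{CETW} and in \cite{Vac}. Robert and Tikuisis \cite{RT} gave
another treatment, which also applies to many nonsimple algebras; it rests on a
factorization of the central sequence algebra and on comparison and
divisibility in its Cuntz semigroup.

The theorems of \cite{EHSSTW} and \cite{OpenAI} go further, since they require
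only nuclearity, and we do not recover them here. As routes to Winter's theorem
they are long. The proof in \cite{EHSSTW} develops regularity and local
quantisation for tracially complete $\Cs$-algebras and then applies the theorem
of Matui and Sato. The proof in \cite{OpenAI} combines separate constructions
of norm-large and of tracially large central maps. Both start from pureness, so
the $(m,\bar m)$-pure case needs, in addition, a dimension reduction theorem
for Cuntz semigroups \cite{APTV}.

Our proof takes place in the norm ultrapower $\Aw$, and its first part has
three steps. Suppose $B\subset\Aw$ has nuclear dimension at most $m$. Each of
the $m+1$ colours of an approximation of $B$ gives, by a single formula, an
order zero map into $\Aw\cap B'$, and together these maps carry a fixed
proportion of every trace (Proposition~\ref{colours}). They neither commute nor
are orthogonal, and this is the main obstacle. We restrict them to corners of
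rapidly decreasing size and remove from each one the part which meets the later
ones (Lemma~\ref{separate}). Since the later ones have much smaller rank, the
loss is small, and we obtain a single map carrying a fixed proportion of every
trace. Finally, we absorb that map into $B$ and repeat. Successive maps then
commute and can be added exactly (Lemma~\ref{join}), so the remainder decays
geometrically. This removes the need for the spectral partitions of unity and
the successive families of orthogonal central elements in
\cite[Section~4]{Win12}.

The division into two parts, the geometric iteration, and the transport of maps
from a corner along matrix units are Winter's. Lemma~\ref{cutout} is a form of
an estimate from \cite{WZ10} and \cite[Proposition~3.2]{Win12}.
Lemma~\ref{join} is known, cf.\ \cite[Lemma~7.6]{KR}.
Section~\ref{sec-comparison} is Matui and Sato's proof of property (SI), with a
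comparison hypothesis in the spirit of \cite{KR}, arranged to cover the
traceless case too. We prove all of these. Our contribution is
Lemma~\ref{separate} and the way it is combined with them in
Section~\ref{sec-large}. Small ranks are used to produce orthogonal positive
elements in \cite[Proposition~3.6]{Win12}, and order zero maps are separated by
shrinking their supports in \cite[Section~4]{Win05} and \cite{OpenAI}, but we
know of no earlier source for the lemma itself. No result of \cite{Win12} is
used.

Section~\ref{sec-prelim} lists the standard facts we need, and
Section~\ref{sec-pure} fixes the hypotheses. The two ways of adding order zero
maps are given in Section~\ref{sec-sums}. Sections~\ref{sec-large} and
\ref{sec-comparison} contain the two parts of the proof, which are put together
in Section~\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

\noindent
We fix notation and state the background results. Throughout, $A$ is a
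separable unital $\Cs$-algebra, and unital subalgebras contain the unit of the
ambient algebra.

\begin{notation}\label{cuntz}
We write $T(A)$ for the compact, possibly empty, set of tracial states, and
extend these to unnormalized traces on $M_\infty(A)=\bigcup_n M_n(A)$. For
positive $a$ put $\her(a)=\overline{aAa}$ and
$d_\tau(a)=\lim_l\tau(a^{1/l})$. The function $d_\tau$ is subadditive, respects
Cuntz subequivalence $\precsim$, and dominates $\tau$ on positive contractions.
The Cuntz semigroup is denoted by $W(A)$.

By \cite[Proposition~2.4]{Ror} and functional calculus, if $a\in M_n(A)_+$ and
$b\in A_+$ satisfy $a\precsim b$, and if $g\ge0$ is continuous and vanishes
near $0$, then there is a row $x\in M_{1,n}(A)$ with
\begin{equation}\label{row}
x^*x=g(a)\quad\text{and}\quad xx^*\in\her(b).
\end{equation}
\end{notation}

\begin{remark}\label{oz}
Let $F$ be finite-dimensional and let $\varphi\colon F\to D$ be a completely
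positive contractive (c.p.c.) map of order zero, that is, one which preserves
orthogonality. By \cite{WZ09} there is a $*$-homomorphism
$\pi\colon F\to D^{**}$, commuting with $h=\varphi(1)$, such that
$\varphi(x)=h\pi(x)$. For $g\in C_0((0,1])$ with $0\le g\le1$, the formula
$g(\varphi)(x)=g(h)\pi(x)$ again defines a c.p.c.\ order zero map into $D$. The
composition of $\varphi$ with a trace is a trace. If $F=M_k$ and $D$ is unital,
then $\varphi$ induces a unital $*$-homomorphism from
\[
C_k=\{\xi\in C([0,1],M_k)\mid \xi(0)\in\mathbb C1\}
\]
to $D$, which sends the function $t\mapsto tx$ to $\varphi(x)$.

Contractions $x_1,\dots,x_k\in D$ satisfying
\begin{equation}\label{tuple}
x_s^*x_t=\delta_{st}\,x_1^*x_1\qquad(1\le s,t\le k)
\end{equation}
define a c.p.c.\ order zero map $M_k\to D$ by $e_{st}\mapsto x_sx_t^*$. Every
such map $\varphi$ arises in this way, with $x_s=\varphi^{1/2}(e_{s1})$.
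\end{remark}

\begin{defn}\label{dim}
Following \cite{WZ10}, $\dimnuc B\le m$ means that the identity of $B$ is a
point-norm limit of maps $\sum_{i=0}^m\varphi_i\psi_i$, where the
$\psi_i\colon B\to F_i$ are c.p.c.\ maps into finite-dimensional
$\Cs$-algebras and the $\varphi_i\colon F_i\to B$ are c.p.c.\ order zero. We
say $A$ has \emph{locally finite nuclear dimension} if each finite subset can
be approximated arbitrarily well by elements of a subalgebra with finite
nuclear dimension.

Nuclear dimension does not increase on passing to quotients or hereditary
subalgebras, and its finiteness is preserved by tensor products and extensions
\cite[Propositions~2.3, 2.5 and 2.9]{WZ10}. In particular $\dimnuc C_k<\infty$,
and the approximating subalgebras above may be taken unital. An algebra with
locally finite nuclear dimension is nuclear, so its quasitraces are traces
\cite{Haa}.
\end{defn}

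\begin{notation}\label{sat}
Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $\Aw\supset A$ be the
norm ultrapower. Let $\Tw$ be the set of traces on $\Aw$ of the form
$(a_\nu)\mapsto\lim_\omega\tau_\nu(a_\nu)$ with $\tau_\nu\in T(A)$. If
$T(A)\neq\emptyset$ and $a=(a_\nu)$ is self-adjoint, then
$\inf_{\tau\in\Tw}\tau(a)=\lim_\omega\min_{\tau\in T(A)}\tau(a_\nu)$.

By \emph{saturation} we mean the following case of Kirchberg's $\epsilon$-test
\cite[Lemma~3.1]{KR}. Consider countably many conditions on a finite tuple $y$
in a fixed ball of $\Aw$, each of the form
\[
P(y)=0\qquad\text{or}\qquad
\operatorname{Re}\tau(P(y))\ge0\ \text{ for all }\tau\in\Tw,
\]
where $P$ is a $*$-polynomial with coefficients in $\Aw$. If any finitely many
of the conditions can be met up to an arbitrarily small error, then all can be
met exactly. By continuity, the conditions may also be indexed by the elements
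of a separable subalgebra, or by its positive elements. By \eqref{tuple}, the
unknowns may include c.p.c.\ order zero maps from matrix algebras.
\end{notation}

\begin{remark}\label{criterion}
We use the usual criterion for $\Zh$-stability. Suppose that for every $k\ge2$
there are a c.p.c.\ order zero map $\Phi\colon M_k\to\Aw\cap A'$ and
$v\in\Aw\cap A'$ with
\begin{equation}\label{drop}
v^*v=1-\Phi(1)\quad\text{and}\quad\Phi(e_{11})v=v.
\end{equation}
Then each dimension drop algebra $Z_{k,k+1}$ maps unitally into $\Aw\cap A'$ by
\cite[Proposition~5.1]{RW}, and $A\cong A\otimes\Zh$ by
\cite[Proposition~2.2]{TW}.
\end{remark}

\section{Pure $\Cs$-algebras}\label{sec-pure}

\noindent
We recall Winter's definitions and extract the two properties which the proof
uses. The definitions are made with quasitraces in \cite{Win12}; by
\ref{dim}, traces give the same notions for the algebras considered here.

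\begin{defn}\label{pure}
Let $A$ be simple and $m\ge0$. Below, $a,b,b_i$ range over the nonzero positive
contractions in $M_\infty(A)$, and inequalities involving $\tau$ are to hold
for all $\tau\in T(A)$.
\begin{enumerate}
\item[(i)] $A$ has \emph{$m$-comparison} if $d_\tau(a)<d_\tau(b_i)$ for
$i=0,\dots,m$ implies $a\precsim b_0\oplus\dots\oplus b_m$.
\item[(ii)] $A$ has \emph{strong tracial $m$-comparison} if
$d_\tau(a)<\tau(b)/(m+1)$ implies $a\precsim b$.
\item[(iii)] $A$ is \emph{$m$-almost divisible} if for all $a$ and $k\ge1$ some
$x\in W(A)$ satisfies $kx\le\langle a\rangle\le(k+1)(m+1)x$.
\item[(iv)] $A$ is \emph{tracially $m$-almost divisible} if for all $a$,
$k\ge1$ and $\epsilon>0$ some c.p.c.\ order zero map
$\rho\colon M_k\to\her(a)$ satisfies $\tau(\rho(1))\ge\tau(a)/(m+1)-\epsilon$.
\end{enumerate}
$A$ is \emph{$(m,\bar m)$-pure} if it satisfies (i) for $m$ and (iii) for
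$\bar m$, and \emph{tracially $(m,\bar m)$-pure} if it satisfies (ii) for $m$
and (iv) for $\bar m$.
\end{defn}

\begin{defn}\label{DC}
We consider the following conditions on $A$.
\begin{enumerate}
\item[(D)] There are $N\ge1$ and $0<c\le1$ such that, for every positive
contraction $a\in A$, $K\ge1$ and $\epsilon>0$, there are c.p.c.\ order zero
maps $\rho_1,\dots,\rho_N\colon M_K\to\her(a)$ with
$\sum_j\tau(\rho_j(1))\ge c\,\tau(a)-\epsilon$ for all $\tau\in T(A)$.
\item[(C)] For every $\beta>0$ there is $\beta'>0$ such that $a\precsim b$
whenever $a\in M_\infty(A)_+$ and a nonzero positive contraction $b\in A$
satisfy $d_\tau(a)<\beta'$ and $\tau(b)>\beta$ for all $\tau\in T(A)$.
\end{enumerate}
A tracially $(m,\bar m)$-pure algebra satisfies both, with $N=1$,
$c=1/(\bar m+1)$ and $\beta'=\beta/(m+1)$. We allow $N>1$ only for the sake of
Corollary~\ref{cor-dim}.
\end{defn}

\section{Adding order zero maps}\label{sec-sums}

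\noindent
A sum of order zero maps has order zero if the ranges are orthogonal, but not
in general. The two lemmas of this section get around this in an arbitrary
unital $\Cs$-algebra $D$. The first assumes no relation between the maps, and
retains a fixed proportion of their trace.

\begin{lemma}\label{separate}
Given $k,n\ge1$ and $0<c\le1$, there are $K\ge1$ and $0<\gamma<1$ with the
following property. For any c.p.c.\ order zero maps
$\Phi_1,\dots,\Phi_n\colon M_K\to D$ and any $\epsilon>0$, there are c.p.c.\
order zero maps $\Psi_1,\dots,\Psi_n\colon M_k\to D$ such that
$\|\Psi_i(1)\Psi_j(1)\|\le\epsilon$ for $i\ne j$, and such that every tracial
state $\sigma$ on $D$ satisfies
\[
\sum_i\sigma(\Phi_i(1))\ge c\quad\Longrightarrow\quad
\sum_i\sigma(\Psi_i(1))\ge\gamma.
\]
\end{lemma}

\begin{proof}
Take an integer $L\ge4k^2n/c$, and put $K=kL^n$ and $\gamma=c/(2nL^n)$. Write
$M_K=M_k\otimes M_{L^n}$ and choose projections $p_i\in M_{L^n}$ of normalized
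trace $L^{-i}$, for $i=1,\dots,n$. With $\eta=\epsilon^2/k^4$, set
\[
x_{i,s}=\Phi_i^{1/2}(e_{s1}\otimes p_i),\qquad
z_i=\sum_{j>i}\sum_{s,t=1}^k x_{i,s}^*x_{j,t}x_{j,t}^*x_{i,s},\qquad
w_i=(1+z_i/\eta)^{-1}.
\]
Since $x_{i,s}^*x_{i,t}=\delta_{st}\Phi_i(e_{11}\otimes p_i)$, the contractions
$x_{i,1}w_i,\dots,x_{i,k}w_i$ satisfy \eqref{tuple}. Thus
\[
\Psi_i(e_{st})=x_{i,s}w_i^2x_{i,t}^*
\]
defines a c.p.c.\ order zero map. For $j>i$ we have
$\|x_{j,t}^*x_{i,s}w_i\|^2\le\|w_iz_iw_i\|\le\eta$, and therefore
$\|\Psi_j(1)\Psi_i(1)\|\le k^2\eta^{1/2}=\epsilon$.

Let $\sigma$ be a tracial state. Each $\sigma\circ\Phi_j^{1/l}$ is a trace of
norm at most one on $M_K$, so $d_\sigma(x_{j,t}x_{j,t}^*)\le1/(kL^j)$. As
$1-w_i^2$ is a positive contraction in $\her(z_i)$, it follows that
\[
\sigma(1-w_i^2)\le d_\sigma(z_i)\le\sum_{j>i}\frac{k^2}{kL^j}
\le\frac{2k}{L^{i+1}}.
\]
Hence
\[
\sigma(\Psi_i(1))=k\,\sigma\bigl(w_i^2\,\Phi_i(e_{11}\otimes p_i)\bigr)
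\ge\frac{\sigma(\Phi_i(1))}{L^i}-\frac{2k^2}{L^{i+1}}
\ge\frac1{L^i}\Bigl(\sigma(\Phi_i(1))-\frac{c}{2n}\Bigr).
\]
If $\sum_i\sigma(\Phi_i(1))\ge c$, then $\sigma(\Phi_i(1))\ge c/n$ for some
$i$, and for this $i$ we get $\sigma(\Psi_i(1))\ge\gamma$.
\end{proof}

For commuting maps there is no loss at all, cf.\ \cite[Lemma~7.6]{KR}.

\begin{lemma}\label{join}
If $\Phi,\Psi\colon M_k\to D$ are c.p.c.\ order zero maps with commuting
ranges, then there is a c.p.c.\ order zero map $\Theta\colon M_k\to D$ with
\[
1-\Theta(1)=(1-\Phi(1))(1-\Psi(1)).
\]
\end{lemma}

\begin{proof}
By \ref{oz}, $\Phi$ and $\Psi$ induce a unital $*$-homomorphism
$\mu\colon C_k\otimes C_k\to D$. Its domain consists of the continuous
functions $\xi\colon[0,1]^2\to M_k\otimes M_k$ with $\xi(0,t)\in1\otimes M_k$
and $\xi(s,0)\in M_k\otimes1$ for all $s,t$. Let $(u_r)_{r\in[0,1]}$ be a path
of unitaries in $M_k\otimes M_k$ from the flip $u_0$ to $u_1=1$. Put
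\[
\theta(x)(s,t)=(s+t-st)\,u_{s/(s+t)}\,(x\otimes1)\,u_{s/(s+t)}^*,
\qquad\theta(x)(0,0)=0.
\]
Then $\theta\colon M_k\to C_k\otimes C_k$ is c.p.c.\ order zero and
$1-\theta(1)(s,t)=(1-s)(1-t)$. Take $\Theta=\mu\circ\theta$.
\end{proof}

\section{Tracially large central matrix cones}\label{sec-large}

\noindent
In this section we show that (D) and locally finite nuclear dimension give
central order zero maps of full trace. We start with the fact that the summands
of a completely positive approximation act almost as multiplication operators.

\begin{lemma}\label{cutout}
Let $B$ be unital, let $\theta_0,\dots,\theta_m\colon B\to B$ be c.p.c.\ maps
with sum $\theta$, and let $b\in B$ be a positive contraction. If
$\|\theta(x)-x\|\le\delta$ for $x=1,b,b^2$, then
$\|b\,\theta_i(1)-\theta_i(b)\|\le2\delta^{1/2}$ for each $i$.
\end{lemma}

\begin{proof}
Represent $B$ faithfully and take Stinespring dilations
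$\theta_i=V_i^*\sigma_i(\cdot)V_i$, with $\sigma_i$ unital and $\|V_i\|\le1$.
For $W_i=V_ib-\sigma_i(b)V_i$, the element
\[
\sum_iW_i^*W_i=b\,\theta(1)b-b\,\theta(b)-\theta(b)b+\theta(b^2)
\]
has norm at most $4\delta$, and $b\,\theta_i(1)-\theta_i(b)=W_i^*V_i$.
\end{proof}

We now treat each colour separately. It is important that the constant $c$
below does not depend on $K$.

\begin{prop}\label{colours}
Suppose $A$ satisfies {\rm(D)} with constants $N$ and $c$. Let $B\subset\Aw$ be
a separable unital $\Cs$-subalgebra with $\dimnuc B\le m$, and put $n=N(m+1)$.

Then, for every $K$, there are c.p.c.\ order zero maps
$\Phi_1,\dots,\Phi_n\colon M_K\to\Aw\cap B'$ with
\[
\sum_{l=1}^n\tau(b\,\Phi_l(1))\ge c\,\tau(b)\qquad(b\in B_+,\ \tau\in\Tw).
\]
\end{prop}

\begin{proof}
Fix a finite set $\Fh\subset B$ of positive contractions and $0<\eta<1$. By
Lemma~\ref{cutout} there are $F_i,\psi_i,\varphi_i$ as in \ref{dim} such that,
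for $b\in\Fh$,
\begin{equation}\label{approx}
\Bigl\|\sum_i\varphi_i\psi_i(b)-b\Bigr\|\le\eta
\quad\text{and}\quad
\|b\,\varphi_i\psi_i(1)-\varphi_i\psi_i(b)\|\le\eta^2.
\end{equation}
For each $i$ we shall find c.p.c.\ order zero maps
$\Phi_{i,1},\dots,\Phi_{i,N}\colon M_K\to\Aw$ with
\begin{equation}\label{goal}
\|[b,\Phi_{i,j}(y)]\|\le2\eta
\quad\text{and}\quad
\sum_j\tau(b\,\Phi_{i,j}(1))\ge c\,\tau(\varphi_i\psi_i(b))-(N+1)\eta
\end{equation}
for $b\in\Fh$, self-adjoint contractions $y\in M_K$ and $\tau\in\Tw$. Summing
over $i$ and applying saturation then proves the proposition.

Fix $i$ and drop it from the notation. Write $\varphi=h\pi$ as in \ref{oz}, let
$e^\alpha_{st}$ be matrix units for the simple summands of $F$, and put
$d_\alpha=\varphi(e^\alpha_{11})$ and $g(t)=\min\{1,t/\eta\}$. Lift $d_\alpha$
to positive contractions $d_{\alpha,\nu}\in A$, and apply (D) to
$(d_{\alpha,\nu}-\eta)_+$ with errors tending to zero. This gives c.p.c.\ order
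zero maps $\rho_{\alpha,j}\colon M_K\to\Aw$, $j=1,\dots,N$, such that
\begin{equation}\label{corner}
g(d_\alpha)\rho_{\alpha,j}(y)=\rho_{\alpha,j}(y)
\quad\text{and}\quad
\sum_j\tau(\rho_{\alpha,j}(1))\ge c\,\tau((d_\alpha-\eta)_+).
\end{equation}
As $g(d_\alpha)=g(h)\pi(e^\alpha_{11})$, both $g(h)$ and $\pi(e^\alpha_{11})$
act as units on the range of $\rho_{\alpha,j}$. Define
\[
\rho_j(y)=\sum_{\alpha,s}\pi(e^\alpha_{s1})\rho_{\alpha,j}(y)\pi(e^\alpha_{1s}),
\qquad
\Phi_j(y)=\pi(\psi(1))\,\rho_j(y).
\]
The map $\rho_j$ is an orthogonal sum of c.p.c.\ order zero maps, it commutes
with $\pi(F)$, and $g(h)$ acts as a unit on its range. In particular $\Phi_j$
is c.p.c.\ order zero. Both maps take values in $\Aw$, because $\pi$ may be
replaced by $g(\varphi)$ in the two formulas.

Write $g(h)=hz$, where $z=\max\{h,\eta\}^{-1}$ has norm at most $1/\eta$. For
$b\in\Fh$ and a self-adjoint contraction $y$, \eqref{approx} gives
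\begin{equation}\label{slide}
\|b\,\Phi_j(y)-\pi(\psi(b))\rho_j(y)\|
=\|(b\,\varphi\psi(1)-\varphi\psi(b))\,z\,\rho_j(y)\|\le\eta.
\end{equation}
Since $\pi(\psi(b))\rho_j(y)$ is self-adjoint, this proves the first half of
\eqref{goal}.

Extend $\tau\in\Tw$ to a normal trace on $\Aw^{**}$. If $w$ commutes with
$\pi(F)$, then
$\tau(\pi(x)w)=\sum_\alpha\operatorname{Tr}(x_\alpha)\,\tau(\pi(e^\alpha_{11})w)$
for $x=(x_\alpha)\in F$. Apply this to $w=\rho_j(1)$ and to $w=(h-\eta)_+$. By
\eqref{corner}, every positive contraction $x\in F$ satisfies
\[
\sum_j\tau(\pi(x)\rho_j(1))\ge c\,\tau(\pi(x)(h-\eta)_+)
\ge c\,\tau(\varphi(x))-\eta.
\]
Taking $x=\psi(b)$ and using \eqref{slide} with $y=1$, we obtain the second
half of \eqref{goal}.
\end{proof}

Lemma~\ref{separate} merges the colours.

\begin{prop}\label{single}
Suppose $A$ satisfies {\rm(D)}. Given $k$ and $m$, there is $0<\gamma<1$ such
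that for every separable unital $\Cs$-subalgebra $B\subset\Aw$ with
$\dimnuc B\le m$ there is a c.p.c.\ order zero map
$\Psi\colon M_k\to\Aw\cap B'$ with
\[
\tau(b\,\Psi(1))\ge\gamma\,\tau(b)\qquad(b\in B_+,\ \tau\in\Tw).
\]
\end{prop}

\begin{proof}
Take $K$ and $\gamma$ from Lemma~\ref{separate} for $k$, $n=N(m+1)$ and $c$.
Apply that lemma in $D=\Aw\cap B'$ to the maps from
Proposition~\ref{colours}. If $b\in B_+$ and $\tau(b)>0$, then
$\tau(b\,\cdot\,)/\tau(b)$ is a tracial state on $D$, so the resulting maps
satisfy $\sum_i\tau(b\,\Psi_i(1))\ge\gamma\,\tau(b)$; this is trivial if
$\tau(b)=0$. By saturation we may arrange in addition that
$\Psi_i(1)\Psi_j(1)=0$ for $i\ne j$. Then $\Psi=\sum_i\Psi_i$ is c.p.c.\ order
zero.
\end{proof}

Iterating with Lemma~\ref{join}, we reach the conclusion of
\cite[Lemma~4.11]{Win12}.

\begin{prop}\label{large}
Suppose $A$ has locally finite nuclear dimension and satisfies {\rm(D)}.

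Then, for every $k$, there is a c.p.c.\ order zero map
$\Phi\colon M_k\to\Aw\cap A'$ with $\tau(\Phi(1))=1$ for all $\tau\in\Tw$.
\end{prop}

\begin{proof}
Let $B\subset A$ be a unital subalgebra with finite nuclear dimension. Take
$\gamma$ from Proposition~\ref{single} for $k$ and $m=\dimnuc(B\otimes C_k)$.

For any c.p.c.\ order zero map $\Phi\colon M_k\to\Aw\cap B'$, the algebra
$B_1=\Cs(B,\Phi(M_k))$ is a quotient of $B\otimes C_k$, so $\dimnuc B_1\le m$.
Let $\Psi\colon M_k\to\Aw\cap B_1'$ be given by Proposition~\ref{single}. It
commutes with $\Phi$, and $1-\Phi(1)\in(B_1)_+$. Lemma~\ref{join} therefore
yields a c.p.c.\ order zero map $\Theta\colon M_k\to\Aw\cap B'$ with
\[
\tau(1-\Theta(1))=\tau\bigl((1-\Phi(1))(1-\Psi(1))\bigr)
\le(1-\gamma)\,\tau(1-\Phi(1))\qquad(\tau\in\Tw).
\]
Starting from $\Phi=0$, after $l$ such steps we have a map into $\Aw\cap B'$
with $\tau(1-\Phi(1))\le(1-\gamma)^l$ for all $\tau\in\Tw$. Since $l$ is
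arbitrary and $B$ can be chosen to approximate any finite subset of $A$,
saturation finishes the proof.
\end{proof}

\section{Comparison of central elements}\label{sec-comparison}

\noindent
It remains to move the tracially null element $1-\Phi(1)$ underneath
$\Phi(e_{11})$. We follow Matui and Sato \cite{MS}. Throughout this section $A$
is simple and nuclear and satisfies (C), and $\lambda$ is a fixed pure state on
$A$. We also fix $\beta>0$ and positive contractions $e,f\in\Aw\cap A'$ with
\begin{equation}\label{ef}
\|f\|=1,\qquad\tau(e)=0,\qquad\tau(f^l)\ge\beta
\qquad(\tau\in\Tw,\ l\ge1).
\end{equation}

\begin{lemma}\label{rows}
For every $n$ there are $r_1,\dots,r_n\in\Aw$ such that $fr_i=r_i$ and
$r_i^*xr_j=\delta_{ij}\lambda(x)e$ for all $i,j$ and all $x\in A$.
\end{lemma}

\begin{proof}
Fix a finite set $\Fh\subset A$ of contractions and $0<\eta<1/2$. Pure states
can be excised \cite[Proposition~2.2]{AAP}: there is $a\in A_+$ of norm one
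with $\|a(x-\lambda(x))a\|\le\eta$ for $x\in\Fh$. Put $g(t)=(t-1+\eta)_+$,
$h=af$ and $b=(h-1+2\eta)_+$. Since $a$ and $f$ commute and $af\ge a+f-1$, we
have $g(a)g(f)\le b$. By simplicity there are finitely many $y_j\in A$ with
$\sum_jy_j^*g(a)y_j=1$, whence
\[
g(f)=\sum_jy_j^*g(a)g(f)y_j\le\sum_jy_j^*by_j.
\]
By \eqref{ef}, $g(f)\ne0$ and $\tau(g(f))\ge\eta\beta$. So $b\neq0$, and
$\tau(b)\ge\eta\beta/\sum_j\|y_j\|^2$ for all $\tau\in\Tw$.

Lift $e$ and $h$ to positive contractions $e_\nu$ and $h_\nu$, and put
$b_\nu=(h_\nu-1+2\eta)_+$. We have $d_\tau((e_\nu-\eta)_+)\le\tau(e_\nu)/\eta$,
which tends to zero along $\omega$, uniformly in $\tau\in T(A)$. Thus (C) gives
$1_n\otimes(e_\nu-\eta)_+\precsim b_\nu$ for $\omega$-almost all $\nu$. For
these $\nu$, \eqref{row} provides a row $x_\nu$ with
$x_\nu^*x_\nu=1_n\otimes(e_\nu-2\eta)_+$ and $x_\nu x_\nu^*\in\her(b_\nu)$. The
entries of these rows define contractions $r_1,\dots,r_n\in\Aw$ with
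\[
r_i^*r_j=\delta_{ij}(e-2\eta)_+\quad\text{and}\quad\|(1-h)r_i\|\le2\eta.
\]
Both $(1-a)^2$ and $(1-f)^2$ are dominated by $(1-h)^2$, so
$\|(1-a)r_i\|\le2\eta$ and $\|(1-f)r_i\|\le2\eta$. For $x\in\Fh$ it follows
that
\[
\|r_i^*xr_j-\delta_{ij}\lambda(x)e\|
\le\|r_i^*a(x-\lambda(x))ar_j\|+8\eta+2\eta\le11\eta.
\]
Now apply saturation.
\end{proof}

\begin{prop}\label{SI}
For every $k$ there are $v_1,\dots,v_k\in\Aw\cap A'$ such that $fv_s=v_s$ and
$v_s^*v_t=\delta_{st}e$ for all $s,t$.
\end{prop}

\begin{proof}
We first claim that the identity of $A$ is a point-norm limit of maps
\begin{equation}\label{theta}
\theta(x)=\sum_{l=1}^n\sum_{i,j=1}^p\lambda(y_{li}^*xy_{lj})\,z_{li}^*z_{lj},
\qquad y_{lj},z_{lj}\in A.
\end{equation}
By nuclearity it suffices to approximate $\varphi\psi$, where
$\psi\colon A\to M_p$ and $\varphi\colon M_p\to A$ are completely positive. The
matrix $(\varphi(e_{ij}))\in M_p(A)$ is positive, so
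$\varphi(e_{ij})=\sum_qz_{qi}^*z_{qj}$ for suitable $z_{qj}\in A$. The
functional $(x_{ij})\mapsto\sum_{i,j}\psi(x_{ij})_{ij}$ on $M_p(A)$ is
positive. The GNS representation $(\pi_\lambda,\xi)$ is faithful, so this
functional is a weak$^*$ limit of finite sums of vector functionals for the
$p$-fold amplification of $\pi_\lambda$. The vectors may be taken of the form
$(\pi_\lambda(y_j)\xi)_{j=1}^p$. Thus $\psi(x)_{ij}$ is approximated by sums
$\sum_u\lambda(y_{ui}^*xy_{uj})$. Substituting into
$\varphi\psi(x)=\sum_{i,j}\psi(x)_{ij}\varphi(e_{ij})$, and letting $l$ run
through the pairs $(u,q)$, proves the claim.

Given $\theta$ as in \eqref{theta}, take $kn$ elements $r_{s,l}$ from
Lemma~\ref{rows} and put
\[
v_s=\sum_{l,j}y_{lj}\,r_{s,l}\,z_{lj}.
\]
As $e$ and $f$ commute with $A$, we have $fv_s=v_s$ and
$v_s^*xv_t=\delta_{st}\theta(x)e$ for $x\in A$. In particular
$\|v_s\|^2\le\|\theta(1)\|$. Letting $\theta$ approach the identity, we obtain
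by saturation elements $v_s\in\Aw$ with
\[
fv_s=v_s\quad\text{and}\quad v_s^*xv_t=\delta_{st}\,xe\qquad(x\in A).
\]
These commute with $A$, because
$[x,v_s]^*[x,v_s]=x^*xe-x^*ex-x^*xe+x^*ex=0$.
\end{proof}

\section{The main theorem and two corollaries}\label{sec-main}

\noindent
We combine Propositions~\ref{large} and \ref{SI}, and then check (D) and (C) in
the other situations treated in \cite{Win12}.

\begin{theorem}\label{main}
Let $A$ be a separable, simple, unital $\Cs$-algebra with locally finite
nuclear dimension. Suppose that $A$ is tracially $(m,\bar m)$-pure for some $m$
and $\bar m$ or, more generally, that it satisfies {\rm(D)} and {\rm(C)}.

Then $A\cong A\otimes\Zh$.
\end{theorem}

\begin{proof}
Fix $k\ge2$. By \ref{criterion} it is enough to solve \eqref{drop}.

If $T(A)\ne\emptyset$, take $\Phi$ from Proposition~\ref{large} and put
$e=1-\Phi(1)$ and $f=\Phi(e_{11})$. For $\tau\in\Tw$ we have $\tau(e)=0$ and
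$\tau(f^l)=\tau(\Phi(1)^l)/k=1/k$ for all $l$, which also forces $\|f\|=1$. So
\eqref{ef} holds, and the element $v=v_1$ from Proposition~\ref{SI} satisfies
\eqref{drop}.

If $T(A)=\emptyset$, then \eqref{ef} holds with $e=f=1$, and
Proposition~\ref{SI} gives isometries $v_1,\dots,v_k\in\Aw\cap A'$ with
orthogonal ranges. Take $\Phi(e_{st})=v_sv_t^*$ and $v=v_1(1-\Phi(1))$.
\end{proof}

Both corollaries use the following observation.

\begin{lemma}\label{mcomp}
If $A$ is simple, has locally finite nuclear dimension and $m$-comparison, and
satisfies {\rm(D)}, then it satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
Let $\beta$ and $b$ be as in (C), and put $\beta'=\beta/(m+2)$. It suffices to
find nonzero, pairwise orthogonal positive contractions
$b_0,\dots,b_m\in\her(b)$ with $\tau(b_i)>\beta'$ for all $\tau\in T(A)$, since
$m$-comparison then gives $a\precsim b_0\oplus\dots\oplus b_m\precsim b$
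whenever $d_\tau(a)<\beta'$ for all $\tau$.

If $T(A)=\emptyset$, such elements exist because $\her(b)$ is
infinite-dimensional. Otherwise take $\Phi\colon M_{m+1}\to\Aw\cap A'$ from
Proposition~\ref{large}. The $m+1$ elements $b\,\Phi(e_{ss})\in\her(b)_\omega$
are pairwise orthogonal, and each has trace $\tau(b)/(m+1)>\beta/(m+1)$ for
$\tau\in\Tw$. Pairwise orthogonal positive contractions lift to such elements
\cite{Lor}, and $\omega$-almost every coordinate of a lift is as required.
\end{proof}

\begin{cor}\label{cor-pure}
Let $A$ be a separable, simple, unital $\Cs$-algebra with locally finite
nuclear dimension which is $(m,\bar m)$-pure for some $m$ and $\bar m$.

Then $A\cong A\otimes\Zh$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{mcomp} we need only verify (D). We do so
with $N=1$ and $c=1/(2\bar m+2)$, as in \cite[Proposition~2.8]{Win12}. Given
$a$, $K$ and $\epsilon$, choose a positive contraction $b\in M_r(A)$ with
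$K\langle b\rangle\le\langle a\rangle\le(K+1)(\bar m+1)\langle b\rangle$. Then
$Kd_\tau(b)\ge c\,\tau(a)$ for $\tau\in T(A)$. Now $d_\tau(b)$ is the
increasing limit of $\tau(g_l(b))$ for suitable continuous
$g_l\colon[0,1]\to[0,1]$ vanishing near $0$. By compactness of $T(A)$, some
$g=g_l$ satisfies $K\tau(g(b))>c\,\tau(a)-\epsilon$ for all $\tau$. By
\eqref{row} there are $x_1,\dots,x_K\in M_{1,r}(A)$ with
$x_s^*x_t=\delta_{st}g(b)$ and $\sum_sx_sx_s^*\in\her(a)$. The map
$\rho(e_{st})=x_sx_t^*$ is c.p.c.\ order zero, and
$\tau(\rho(1))=K\tau(g(b))$.
\end{proof}

The last statement is \cite[Corollary~6.3]{Win12}. As there, we use Robert's
theorem \cite[Theorem~1]{Rob} that nuclear dimension at most $m$ implies
$m$-comparison.

\begin{cor}\label{cor-dim}
Every separable, simple, nonelementary, unital $\Cs$-algebra with finite
nuclear dimension is $\Zh$-stable.
\end{cor}

\begin{proof}
Let $\dimnuc A\le m$. Again it suffices to verify (D), which we do with $N=m+1$
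and $c=1/2$. Given $a\ne0$, $K$ and $\epsilon$, the algebra $\her(a)$ has
nuclear dimension at most $m$ and no nonzero finite-dimensional
representations. By \cite[Proposition~3.4]{WZ10}, such an algebra has
approximations as in \ref{dim} in which every simple summand of every $F_i$ has
size at least $K$. Choose one with $\|\sum_i\varphi_i\psi_i(a)-a\|\le\epsilon$,
and choose $*$-homomorphisms $\kappa_i\colon M_K\to F_i$ such that
$\kappa_i(1)$ has at least half of the full rank in each summand. As
$\tau\circ\varphi_i$ is a trace, the maps $\rho_i=\varphi_i\kappa_i$ satisfy
\[
\sum_i\tau(\rho_i(1))\ge\frac12\sum_i\tau(\varphi_i(1))
\ge\frac12\sum_i\tau(\varphi_i\psi_i(a))\ge\frac12\tau(a)-\epsilon
\]
for all $\tau\in T(A)$.
\end{proof}

\end{document}
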